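\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
  \noindent{\bf\thelemma\ #1.}\ }

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
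\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\begin{center}
{\bf\Large Projectivity of Quot schemes of Artin stacks}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{14.5cm}
{\small {\bf Abstract.} We show that on a quotient stack with a
projective good or adequate moduli space, the Quot functor of a
coherent sheaf is a disjoint union of projective schemes. Olsson and
Starr proved this for tame Deligne--Mumford stacks; here the
stabilizers may be wild or of positive dimension. The main tool is a
flat Chow lemma: such a stack has a faithfully flat cover by a
projective scheme. For stacks which are not quotients, we show that
the statement is false.}
\end{minipage}
\end{center}

\bigskip

Throughout, $S$ is the spectrum of a noetherian ring, and stacks are
algebraic, quasi-separated and of finite type over $S$. Grothendieck's
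theorem on Quot schemes \cite{Gr61} has two parts: the functor is
representable, and its pieces with fixed numerical invariants are
projective. It is the second part that yields boundedness results and
constructions of moduli spaces. For stacks, representability by an
algebraic space is known in great generality. It was proved by Olsson
and Starr \cite{OS03} and Olsson \cite{Ol05} for separated stacks, and
by Alper, Hall and Rydh \cite{AHR20} for stacks with a good moduli
space. These proofs use Artin's criteria, which do not tell whether a
connected component is quasi-compact.

Projectivity was obtained in \cite{OS03}, Th.~1.5, for tame
Deligne--Mumford quotient stacks with projective coarse space. This
excludes the stacks of geometric invariant theory as soon as there are
strictly semistable points. It leaves the following problem: {\em if an
Artin stack has a projective moduli space, are the connected components
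of its Quot and Hilbert spaces projective?} We show that the answer is
yes for all quotient stacks, in every characteristic, and no in
general.

A {\em quotient stack} is one of the form $[W/\GL_n]$ with $W$ an
algebraic space. Let $\pi:\cX\to X$ be a morphism from a stack to a
quasi-projective $S$-scheme, and let $F$ be a coherent sheaf on $\cX$.
For an $S$-scheme $T$, we let $\Quot(F)(T)$ be the set of finitely
presented $T$-flat quotients $F_T\to Q$ such that the image in $X_T$ of
the support of $Q$ is proper over $T$. If $\pi$ is a good moduli space
\cite{Al13}, the {\em Hilbert function} of a point $Q$ with values in a
field $k$ is the function
\[
h_Q(E)=\chi\big(X_k,\pi_*(Q\otimes E)\big)
\]
on the set of vector bundles $E$ on $\cX$. Adequate moduli spaces
\cite{Al14} generalize good ones. They include the quotients of
semistable loci by reductive groups in positive and mixed
characteristic.

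\begin{theorem}\label{th-1}
Let $\cX$ be a quotient stack with an adequate moduli space
$\pi:\cX\to X$, where $X$ is projective (resp.\ quasi-projective) over
$S$. Let $F$ be a coherent sheaf on $\cX$.

\smallskip
\noindent{\rm (1)} The functor $\Quot(F)$ is representable by a
disjoint union of projective (resp.\ quasi-projective) $S$-schemes.

\smallskip
\noindent{\rm (2)} If $\pi$ is a good moduli space, then for each
function $h$ the quotients with Hilbert function $h$ form an open and
closed subscheme of $\Quot(F)$ which is projective (resp.\
quasi-projective) over $S$.
\end{theorem}

The case $F=\cO_\cX$ gives the Hilbert scheme of closed substacks of
$\cX$. We deduce Theorem~\ref{th-1} from the following flat version of
Chow's lemma.

\begin{theorem}\label{th-2}
Let $\cX$ be a quotient stack with a quasi-projective adequate moduli
space $X$. There are morphisms
\[
Z\xrightarrow{\ q\ }\cY\xrightarrow{\ g\ }\cX
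\]
with the following properties.

\smallskip
\noindent{\rm (1)} The stack $\cY$ has finite stabilizers. The morphism
$g$ is quasi-projective, smooth and surjective, with geometrically
irreducible fibres.

\smallskip
\noindent{\rm (2)} The morphism $q$ is finite, flat and surjective. Its
source $Z$ is a quasi-projective $S$-scheme, proper over $X$.
\end{theorem}

Thus if $X$ is projective, then $\cX$ has a faithfully flat cover by a
projective scheme, although it is usually not separated. The simplest
instance of such a cover is the map $\PP^1\to[\bA^1/\GG_m]$ defined by
a nonzero section of $\cO(1)$. Our last result shows that the quotient
hypothesis cannot be dropped.

\begin{theorem}\label{th-3}
Over any algebraically closed field, there exist a $\GG_m$-gerbe $\cX$
over a projective surface and a coherent sheaf $F$ on $\cX$ such that
$\Quot(F)$ is not a disjoint union of algebraic spaces of finite type.
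\end{theorem}

Let us compare these statements with earlier work. First, for
stabilizers of positive dimension, the closest results known to us are
the constructions of multigraded Hilbert schemes by Haiman and
Sturmfels \cite{HS04}, of invariant Hilbert schemes by Alexeev and
Brion \cite{AB05}, and of invariant Quot schemes by Jansou \cite{Ja06}.
They concern a linearly reductive group acting on an affine scheme, and
sheaves whose support has finite image in $X$. In Theorem~\ref{th-1}
this image may have any dimension. The method of \cite{OS03} needs a
generating sheaf, whose fibres contain all irreducible representations
of the stabilizers. Such a sheaf does not exist even on $B\GG_m$. We
say nothing about stacks with finite stabilizers that are not assumed
to be quotients.

Second, Olsson's Chow lemma \cite{Ol05} concerns separated stacks and
gives no flatness. Kirwan's reduction of stabilizers \cite{Ki85} is in
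general neither flat nor surjective. Neither is suitable for pulling
back flat families faithfully. The morphism $g$ is obtained instead by
multiplying by a compactification of the group and taking a semistable
locus. This is related to the cuts of Lerman \cite{Le95},
Edidin--Graham \cite{EG98} and Martens--Thaddeus \cite{MT12}. Adding a
flag variety in order to make the linearization generic is a familiar
device in the theory of variation of quotients, for which see
\cite{Th96} and \cite{DH98}. The morphism $q$ comes from the slicing
argument of Kresch and Vistoli \cite{KV04}, carried out over $\ZZ$ with
the help of Skolem's theorem. Related results on hypersurfaces over a
ring are in \cite{GLL15}.

Finally, $g$ is not proper in general, so it is not clear that descent
along $g$ is a closed condition. We test it on a dense family of finite
flat subschemes. This technique goes back to \cite{SGA3}, Exp.~IX,
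\S\,4 and Exp.~XI, \S\,6, and is applied to functors of homomorphisms
in \cite{Ro21}.

\tableofcontents

\section{Projectivity of Quot schemes}\label{sec:quot}

Here we assume Theorem~\ref{th-2} and prove item (1) of
Theorem~\ref{th-1}. All stacks in this section lie over $X$, and the
support condition in $\Quot$ refers to images in $X$. This condition is
unchanged by pullback along a surjective morphism. On a scheme proper
over $X$, it says that the support is proper over $T$.

\para{Two results of Grothendieck}\label{groth}
Let $Z$ be a quasi-projective $S$-scheme with an ample line bundle.
\begin{itemize}
\item[(G1)] The flat quotients of a coherent sheaf on $Z$ with proper
support and given Hilbert polynomial are parametrized by a
quasi-projective $S$-scheme. It is projective if $Z$ is projective
(\cite{Gr61}, \cite{Ni05}).
\item[(G2)] Let $T$ be a locally noetherian $S$-scheme. Let $u:K\to Q$
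be a map of coherent sheaves on $Z_T$, where $Q$ is $T$-flat with
proper support. Then the condition $u_{T'}=0$ on $T$-schemes $T'$ is
represented by a closed subscheme of $T$ (\cite{EGA}, III$_2$.7.7.8).
\end{itemize}

The density statement that we need is the following.

\begin{lemma}\label{density}
Let $p:R\to Y$ be a smooth separated morphism of locally noetherian
schemes with irreducible fibres. Let $I$ be the ideal of a section of
$p$, and $Q$ a coherent sheaf on $Y$. If a coherent subsheaf
$J\subset p^*Q$ is contained in $I^m\,p^*Q$ for all $m$, then $J=0$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, the support of $J$ does not meet the
section. If $J\ne0$, its support contains an associated point of
$p^*Q$. Since $p$ is flat with integral fibres, such a point is the
generic point of a fibre (\cite{EGA}, IV$_2$.3.3.1). The support of $J$
then contains this whole fibre, which meets the section. This is a
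contradiction.
\end{proof}

\begin{lemma}\label{closed}
Let $g:\cY\to\cX$ be a faithfully flat morphism of stacks over $X$.
Assume that $g$ is either finite, or quasi-projective and smooth with
geometrically irreducible fibres. Assume also that there is a
faithfully flat morphism $Z\to\cY$ from a quasi-projective $S$-scheme
proper over $X$.

If $\Quot(g^*F)$ is representable by a locally noetherian scheme, then
$g^*:\Quot(F)\to\Quot(g^*F)$ is representable by a closed immersion.
\end{lemma}

\begin{proof}
Let $T=\Quot(g^*F)$ and let $0\to K\to g^*F_T\to Q\to0$ be the
universal sequence. It remains exact after any base change on $T$. Let
$\cR=\cY\times_\cX\cY$, with projections $p_1,p_2$. The identification
$p_1^*g^*F=p_2^*g^*F$ gives a map
\[
u:p_1^*K\longrightarrow p_2^*Q
\]
on $\cR_T$. Let $T'$ be a $T$-scheme. By faithfully flat descent,
$Q_{T'}$ is the pullback of a quotient of $F_{T'}$ if and only if
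$p_1^*K_{T'}=p_2^*K_{T'}$. This quotient is then unique, finitely
presented and $T'$-flat. By symmetry one inclusion implies the other.
Hence $\Quot(F)$ is the subfunctor of $T$ defined by $u_{T'}=0$.

If $g$ is finite, put $\cR_m=\cR$ for all $m\ge0$. Otherwise let
$\cR_m$ be the $m$-th infinitesimal neighbourhood of the diagonal. In
both cases $p_2:\cR_m\to\cY$ is finite locally free. Restrict $u$ to
$(\cR_m)_T$, push it forward by $p_2$, and pull the result back to
$Z_T$. These operations commute with base change on $T$, and the last
two are faithful. The target of the resulting map is the tensor product
of the pullback of $Q$ with a vector bundle. By (G2), the vanishing of
$u$ on $\cR_m$ is therefore represented by a closed subscheme
$T_m\subset T$.

Let $C=\bigcap_mT_m$. This is a closed subscheme of $T$ through which
$\Quot(F)$ factors, and it remains to see that $u_C=0$. This is clear
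if $g$ is finite. In the other case, pull $p_2$ back to a smooth chart
of $\cY_C$, and apply Lemma~\ref{density} to the image of $u_C$ and the
diagonal section.
\end{proof}

\para{Proof of item (1) of Theorem~\ref{th-1}}\label{proof-1}
Take $q$ and $g$ as in Theorem~\ref{th-2} and put $f=g\circ q$. By
(G1), $\Quot(f^*F)$ is a disjoint union of quasi-projective
$S$-schemes. If $X$ is projective, then so is $Z$, and these schemes
are projective. Applying Lemma~\ref{closed} first to $q$ and then to
$g$, we get closed immersions
\[
\Quot(F)\hookrightarrow\Quot(g^*F)\hookrightarrow\Quot(f^*F).
\]
The assertion follows. \qed

\begin{remark}
The same proof gives item (1) for any stack $\cX'$ with a projective
morphism to $\cX$, whether or not $\cX'$ has a moduli space. One pulls
$q$ and $g$ back to $\cX'$.
\end{remark}

\section{Construction of flat covers: reductions}\label{sec:red}

The proof of Theorem~\ref{th-2} occupies Sections~\ref{sec:red}
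to~\ref{sec:slice}. We write $G=\GL_n$.

\para{Facts from invariant theory}\label{git}
The group $G$ is geometrically reductive over any base \cite{Se77}. Let
it act on an affine scheme $\Spec C$ of finite type over $S$. Let $k$
be an algebraically closed field over $S$. We use the following
results.
\begin{itemize}
\item[(I1)] The map $[\Spec C/G]\to\Spec C^G$ is an adequate moduli
space. Adequate moduli spaces of our stacks are of finite type over
$S$, and pushforward to them preserves coherence (\cite{Al14},
Th.~9.1.4 and Th.~6.3.3).
\item[(I2)] Each element of $(C\otimes k)^G$ has a power in the image
of $C^G\otimes k$ (\cite{Al14}, Prop.~5.2.9). Given two disjoint closed
$G_k$-stable subsets of $\Spec(C\otimes k)$, some invariant takes the
value $0$ on the first and $1$ on the second (\cite{MFK}, Appendix to
Chap.~1).
\item[(I3)] Let $\cY\to Y$ be an adequate moduli space. An algebraic
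space which is affine over $\cY$ is affine over $Y$ (\cite{Al14},
Th.~4.3.1). By (I1), one which is finite over $\cY$ is then finite
over $Y$.
\item[(I4)] If an orbit of $G_k$ is affine, then the reduced identity
component of its stabilizer is reductive (Matsushima's criterion, see
\cite{Ri77}).
\end{itemize}

\para{Reduction to a base of finite type over $\ZZ$}\label{approx}
Write $\cX=[W/G]$. The morphism $W\to\cX$ is affine, so $W\to X$ is
affine by (I3). Moreover $\cO_X$ is the sheaf of invariants of the
direct image of $\cO_W$.

By the limit theorems of \cite{EGA}, IV$_3$, \S\,8, the action and the
morphism $W\to X$ come from an affine scheme $S_0$ of finite type over
$\ZZ$. We obtain an invariant affine morphism of finite type
$W_0\to X_1$, with $X_1$ quasi-projective over $S_0$. Let $X_0$ be the
relative spectrum over $X_1$ of the invariants of $\cO_{W_0}$. By (I1),
it is a quasi-projective adequate moduli space of $\cX_0=[W_0/G]$.
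Since $X_0\times_{S_0}S$ is affine over $X_1\times_{S_0}S=X$, the
morphism $\cX\to X_0\times_{S_0}S$ factors through $\pi:\cX\to X$.

Suppose that $Z_0\to\cY_0\to\cX_0$ satisfies Theorem~\ref{th-2}, and
let $Z\to\cY\to\cX$ be its base change to $S$. The composite
$Z\to X\to X_0\times_{S_0}S$ is proper and its second arrow is
separated, so $Z\to X$ is proper. The other required properties are
stable under base change. It is therefore enough to treat $\cX_0$.

\para{The setting}\label{setting}
In the next two sections we work with:
\begin{itemize}
\item an affine scheme $S$ of finite type over $\ZZ$,
\item a quasi-projective $S$-scheme $X$,
\item a $G$-scheme $W$, affine and of finite type over $X$, whose sheaf
of invariants is $\cO_X$,
\item the stack $\cX=[W/G]$, with its moduli space $\pi:\cX\to X$.
\end{itemize}
Products of schemes without a subscript are taken over $\ZZ$.

\section{Passage to finite stabilizers}\label{sec:finite}

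We construct $\cY$ as a semistable locus in $[(W\times P)/G]$, where
$P$ is a product of two projective $G$-schemes. The first factor makes
$\cY\to\cX$ surjective, and the second makes the stabilizers finite.

\para{The scheme $P$}
Let $P_0$ be the projective space of lines in $\Mat_n\oplus\bA^1$, with
coordinates $(a:z)$. The group $G$ acts by left multiplication on $a$.
Let $L_0$ be the line bundle $\cO(n+1)$, linearized so that the section
\[
\delta=z\det(a)
\]
is invariant. The open set $\{\delta\ne0\}$ is $G$, acted on by left
translations.

Let $\TT\subset B\subset G$ be the diagonal torus and the upper
triangular subgroup, and let $b_0\in G/B$ be the base point. For a
character $\lambda$ of $\TT$, let $L_\lambda$ be the linearized line
bundle on $G/B$ whose fibre at $b_0$ has weight $\lambda$. It is ample
and globally generated for all $\lambda$ in a nonempty open cone. We
put $P=P_0\times G/B$.

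For a geometric point $x$ of $W\times P_0$, let $\TT_x$ be the reduced
identity component of its stabilizer in $\TT$. Let $\omega_x$ be the
character by which $\TT_x$ acts on the fibre of $L_0$ at $x$.

\begin{lemma}\label{choice}
There exist $\lambda$ and $c>0$ such that
$L=L_0^c\boxtimes L_\lambda$ is ample on $P$ and has the following
properties.

\smallskip
\noindent{\rm (1)} For every $x$ with $\TT_x\ne1$, the character
$c\,\omega_x+\lambda|_{\TT_x}$ is nontrivial.

\smallskip
\noindent{\rm (2)} The invariant sections of $L$ on $P$ have no common
zero on $G\times G/B$.
\end{lemma}

\begin{proof}
Cover $W$ by the preimages of finitely many affine open subsets of $X$.
For each of them, choose finitely many algebra generators which are
eigenvectors for $\TT$. The homogeneous coordinates of $P_0$ are
eigenvectors too. The pair $(\TT_x,\omega_x)$ is determined by which of
these generators and coordinates vanish at $x$. So only finitely many
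pairs occur.

An open cone is not covered by finitely many proper linear subspaces.
We can thus choose $\lambda$, with $L_\lambda$ ample and globally
generated, which is nontrivial on each nontrivial $\TT_x$. Then for
each pair, at most one value of $c$ violates (1). Hence (1) holds for
all large $c$.

Choose finitely many sections $\sigma_i$ generating $L_\lambda$. The
sections $(\gamma,b)\mapsto\gamma\cdot\sigma_i(\gamma^{-1}b)$ of
$L_\lambda$ over $G\times G/B$ are invariant and have no common zero.
For large $c$, their products with $\delta^c$ extend to sections of $L$
on $P$. These extensions are invariant, because $G\times G/B$ is
schematically dense in $P$. This gives~(2).
\end{proof}

\para{The stack $\cY$}\label{stackY}
Let $\cP=[(W\times P)/G]$ and let $p:\cP\to\cX$ be the projection. We
view $L$ as a line bundle on $\cP$. By (I1), the graded $\cO_X$-algebra
\[
\cA=\bigoplus_{j\ge0}\pi_*p_*L^j
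\]
is finitely generated, and $\cA_0=\cO_X$. So $Y=\Proj\cA$ is projective
over $X$.

For a section $s$ of $\cA_j$, $j>0$, over an affine open subset of $X$,
let $U_s\subset W\times P$ be its nonvanishing locus. This is an affine
scheme, and its ring of invariants is the ring of $D_+(s)\subset Y$.
Let $U$ be the union of the $U_s$, and put
\[
\cY=[U/G]\subset\cP.
\]
By (I1), the morphism $\cY\to Y$ is an adequate moduli space. Tensoring
$L$ with a line bundle from $X$ changes neither $\cY$ nor $Y$, nor the
characters of the stabilizers on the fibres of $L$. We may therefore
assume that a positive power of $L|_\cY$ is the pullback of an ample
line bundle on $Y$.

\begin{lemma}\label{item1}
The morphism $g=p|_\cY:\cY\to\cX$ satisfies item {\rm(1)} of
Theorem~\ref{th-2}.
\end{lemma}

\begin{proof}
The morphism $g$ is quasi-projective and smooth. By
Lemma~\ref{choice}(2), the open set $U$ contains
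$W\times G\times G/B$. So the geometric fibres of $g$ are nonempty open
subsets of those of $P$, and they are irreducible.

Suppose that some point of $U_s(k)$ has an infinite stabilizer, with
$k$ algebraically closed. Such points form a closed $G_k$-stable subset
of the affine scheme $(U_s)_k$, so one of them, say $y$, has a closed
orbit. By (I4), the reduced identity component $H$ of its stabilizer is
a nontrivial reductive group.

After translating $y$ we may assume that $y=(x,b_0)$ with
$x\in(W\times P_0)(k)$. Then $H\subset B_k$, so $H$ is a torus. After
translating by an element of $B(k)$ we may assume that
$H\subset\TT_k$, and then $H=\TT_x$. By Lemma~\ref{choice}(1), this
torus acts nontrivially on the fibre at $y$ of every positive power of
$L$. But $s(y)$ is a nonzero invariant vector in one of these fibres,
which is a contradiction.
\end{proof}

\section{Construction of flat covers: proof}\label{sec:slice}

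Following Kresch and Vistoli \cite{KV04}, we find $Z$ as a complete
intersection in a projective bundle over $\cY$, chosen so as to miss
the points with nontrivial stabilizer.

\para{A projective bundle over $\cY$}\label{bundle}
Choose an integer $r\ge n+\dim U$. Let
$V=\Mat_{n\times r}\oplus\bA^r$, with coordinates $(a,z)$, where $G$
acts by left multiplication on $a$ and trivially on $z$. Let $\PP^e$ be
the projective space of lines in $V$.

Let $\Sigma\subset U\times\PP^e$ be the closed subset where $a$ has
rank $<n$ or $z=0$. It has codimension at least $r-n+1$ in each fibre
over $U$. Hence
\[
\dim\Sigma\le\dim U+e-(r-n+1)<e.
\]
Outside $\Sigma$ the stabilizer group schemes are trivial. Indeed, an
equality $(\gamma a,z)=t(a,z)$ there forces $t=1$, and then $\gamma=1$.

\begin{lemma}\label{generated}
There are integers $m,b>0$ such that the line bundle
$M=\cO(m)\otimes L^b$ on $U\times\PP^e$ is generated by finitely many
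invariant global sections.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a point of $U_s\times V$ with values in an algebraically
closed field $k$, with $v\ne0$. By Lemma~\ref{item1}, all orbits in
$(U_s\times V)_k$ have the same dimension, so they are all closed. By
(I2), some invariant function vanishes at all points of $(U_s)_k\times0$
and is nonzero at $(u,v)$. One of its homogeneous components of
positive degree in $V$ is then nonzero at $(u,v)$. By the first
assertion of (I2), there is also a homogeneous invariant of positive
degree on $U_s\times V$ itself which is nonzero at $(u,v)$.

By quasi-compactness, and after taking powers, we can use a single
degree $m$ for all points. Let $E$ be the direct image of $\cO(m)$
under $[(U\times\PP^e)/G]\to Y$. We have shown that the pullback of $E$
surjects onto $\cO(m)$. The sheaf $E$ is coherent by (I1), so its twist
by a large power of an ample line bundle on $Y$ is generated by
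finitely many sections. We conclude by the assumption on $L$ made at
the end of~\ref{stackY}.
\end{proof}

To choose hypersurfaces in all characteristics at once, we use Skolem's
theorem (see \cite{MB89} for a more general result): {\em if $\oo$ is
the ring of integers of a number field and $\Omega\subset\bA^N_\oo$ is
an open subset mapping onto $\Spec\oo$, then $\Omega$ has a point over
the ring of integers of some finite extension.}

\begin{lemma}\label{slice}
Let $U$ be a scheme of finite type over $\ZZ$. Let
$\varphi:U\times\PP^e\to\PP^l_\ZZ$ be a morphism such that
$\varphi^*\cO(1)$ is ample on the fibres over $U$. Let
$\Sigma\subset U\times\PP^e$ be a closed subset of dimension $<e$.

Then there exist a ring of integers $\oo$ and forms
$\Phi_1,\dots,\Phi_e$ of positive degrees on $\PP^l_\oo$ with the
following property. The common zero scheme
$Z'\subset U_\oo\times\PP^e$ of the $\varphi^*\Phi_i$ is finite, flat
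and surjective over $U_\oo$, and it does not meet $\Sigma_\oo$.
Moreover the Koszul complex of the $\varphi^*\Phi_i$ is a resolution of
$\cO_{Z'}$.
\end{lemma}

\begin{proof}
We construct $\oo$ and $\Phi_1,\dots,\Phi_i$ by induction on $i\le e$,
so that their zero scheme $Z_i$ satisfies:
\begin{itemize}
\item[(a)] all fibres of $Z_i\to U_\oo$ have dimension $\le e-i$;
\item[(b)] the set $\Sigma_i=Z_i\cap\Sigma_\oo$ has dimension $<e-i$.
\end{itemize}
For $i=0$ we take $\oo=\ZZ$. Enlarging $\oo$ is a finite flat base
change, which preserves (a) and (b).

Suppose that the construction is done for some $i<e$. Choose
$d\ge\max(1,\dim U)$ and let $\bA^N_\oo$ be the space of forms of
degree $d$. Let $\Delta\subset U_\oo\times_\oo\bA^N_\oo$ be the set of
pairs $(u,\Phi)$ such that the zero locus of $\varphi^*\Phi$ in the
fibre $(Z_i)_u$ has dimension $\ge e-i$. It is closed, by
semicontinuity of fibre dimension for proper morphisms.

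Over a geometric point $u$, a form lies in $\Delta$ exactly when it
vanishes on $\varphi(C)$ for one of the finitely many components $C$ of
$(Z_i)_u$ of dimension $e-i$. The morphism $\varphi$ is finite on $C$,
so $\varphi(C)$ is a projective variety of positive dimension. Such a
variety imposes at least $d+1$ linear conditions on forms of degree
$d$. Therefore
\[
\dim\Delta\le\dim U+N-(d+1)<N.
\]
All these schemes are of finite type over $\ZZ$, so the closure
$\Delta'$ of the image of $\Delta$ in $\bA^N_\oo$ also has dimension
$<N$.

Next choose a closed point $x_j$ on each irreducible component of
$\Sigma_i$. Its residue field $k(x_j)$ is finite. The forms vanishing
at $\varphi(x_j)$ make up a hyperplane of $\bA^N_{k(x_j)}$. Its image
$\Delta_j$ in $\bA^N_\oo$ is closed of dimension $N-1$.

The closed fibres of $\bA^N_\oo$ have dimension $N$. So the complement
$\Omega$ of $\Delta'\cup\bigcup_j\Delta_j$ maps onto $\Spec\oo$.
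Skolem's theorem gives a ring of integers $\oo'\supset\oo$ and a form
$\Phi_{i+1}\in\Omega(\oo')$. Condition (a) holds for $i+1$ because
$\Phi_{i+1}$ avoids $\Delta'$. Each irreducible component of
$\Sigma_i\otimes_\oo\oo'$ maps onto a component of $\Sigma_i$. It thus
contains a point above some $x_j$, and $\varphi^*\Phi_{i+1}$ does not
vanish there. This gives (b) for $i+1$.

Put $Z'=Z_e$. It misses $\Sigma_\oo$ by (b), and it is finite over
$U_\oo$ by (a). Each fibre is a finite intersection of $e$
hypersurfaces in $\PP^e$. So it is nonempty, and the equations form a
regular sequence at each of its points. By \cite{EGA}, IV$_3$.11.3.8,
they form a regular sequence along $Z'$, and $Z'$ is flat over
$U_\oo$.
\end{proof}

\para{End of the proof of Theorem~\ref{th-2}}\label{end}
The sections of Lemma~\ref{generated} define a $G$-invariant morphism
$\varphi:U\times\PP^e\to\PP^l_\ZZ$. Apply Lemma~\ref{slice} to
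$\varphi$ and to the subset $\Sigma$ of~\ref{bundle}. The scheme $Z'$
is defined by invariant sections, so it is $G$-stable. We put
$Z=[Z'/G]$.

The morphism $q:Z\to\cY$ is finite, flat and surjective, because
$Z'\to U_\oo\to U$ is so. As $Z'$ does not meet $\Sigma_\oo$, its
stabilizers are trivial and $Z$ is an algebraic space. By (I3) it is
finite over $Y$. Hence $Z$ is a scheme, quasi-projective over $S$ and
proper over $X$. With Lemma~\ref{item1}, this proves
Theorem~\ref{th-2}. \qed

\medskip
We record two further properties of the construction.

\begin{lemma}\label{koszul}
The line bundle $q^*L$ is ample on $Z$. For a suitable integer $\mu$,
the vector bundle $q_*\cO_Z(\mu)$ on $\cY$ has a finite resolution by
direct sums of bundles $g^*E_\alpha\otimes L^{-a_\alpha}$, where the
$E_\alpha$ are vector bundles on $\cX$ and the $a_\alpha$ are integers.
\end{lemma}

\begin{proof}
The first assertion holds because $Z\to Y$ is finite. The Koszul
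resolution of $\cO_{Z'}$ is $G$-equivariant. Its terms are sums of line
bundles $M^{-d}$ with $0\le d\le\sum\deg\Phi_i$. Twist it by
$\cO(\mu)$, where $\mu=m\sum\deg\Phi_i$. Then no term has higher direct
images on $U$, so the direct image of the complex is a resolution of
that of $\cO_{Z'}(\mu)$. Its terms are sums of copies of
$\Sym^{\mu-md}(V^\vee)\otimes L^{-bd}$.
\end{proof}

Both assertions survive the base change of~\ref{approx}, since a
bounded exact complex of vector bundles stays exact after any pullback.

\section{Boundedness for a fixed Hilbert function}

We now prove item (2) of Theorem~\ref{th-1}. The base $S$ is again
arbitrary, and $\pi$ is a good moduli space. We keep the notation
$\cP$, $\cY$, $Z$, $L$ for the objects obtained by base change from
Sections~\ref{sec:finite} and~\ref{sec:slice}, and we put $f=g\circ q$.

\para{Local constancy}
The functor $\pi_*$ is exact, preserves coherence, commutes with base
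change and satisfies the projection formula for all quasi-coherent
sheaves (\cite{Al13}, \S\,4). Let $Q$ be the universal quotient over
$T=\Quot(F)$, and $E$ a vector bundle on $\cX$. It follows that
$\pi_*(Q\otimes E)$ is a $T$-flat coherent sheaf on $X_T$ with proper
support, whose formation commutes with base change. So the Hilbert
function is constant on each connected component of $T$. Since $T$ is
locally noetherian, the locus with a given Hilbert function is open and
closed.

\begin{lemma}\label{numerical}
Let $Q$ be a point of $\Quot(F)$ over an algebraically closed field
$k$. The Hilbert polynomial of $f^*Q\otimes\cO_Z(\mu)$ with respect to
$q^*L$ depends only on $h_Q$.
\end{lemma}

\begin{proof}
We work over $k$ and omit it from the notation. Let
$\cA=\bigoplus_j\pi_*p_*L^j$ and $Y=\Proj\cA$, now computed over $k$.
By (I2), applied to the affine cones, $\cY$ is still the union of the
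nonvanishing loci of the local homogeneous sections of $\cA$ of
positive degree. These loci are affine over $\cX$. So $\rho:\cY\to Y$
is a good moduli space, and $\rho_*$ is exact.

Let $N$ be a coherent sheaf on $\cP$. The graded $\cA$-module
$\bigoplus_{j\ge0}\pi_*p_*(N\otimes L^j)$ is finitely generated by
(I1). The sheaf on $Y$ associated with its $j$-th shift is
$\rho_*((N\otimes L^j)|_\cY)$, as one sees on each $D_+(s)$. By Serre's
theorems, for $j$ large and sufficiently divisible, this sheaf has no
higher direct images on $X$, and its direct image is
$\pi_*p_*(N\otimes L^j)$. Taking
$N=p^*(Q\otimes E_\alpha)\otimes L^{-a_\alpha}$, we obtain for such $j$
\[
\chi\big(Y,\rho_*(g^*(Q\otimes E_\alpha)\otimes L^{j-a_\alpha})\big)
=h_Q\big(E_\alpha\otimes p_*L^{j-a_\alpha}\big).
\]
Here, for large $j$, the sheaf $p_*L^{j-a_\alpha}$ is a vector bundle
defined over $S$ whose formation commutes with base change.

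The resolution of Lemma~\ref{koszul} remains exact after tensoring with
$g^*Q\otimes L^j$ and applying $\rho_*$. The morphism $Z\to Y$ is
finite by (I3). Using the projection formula for $q$, we find
\[
\chi\big(Z,f^*Q\otimes\cO_Z(\mu)\otimes q^*L^j\big)
=\sum_\alpha\pm\,h_Q\big(E_\alpha\otimes p_*L^{j-a_\alpha}\big)
\]
for all large and sufficiently divisible $j$, with signs independent
of $Q$. So two quotients with the same Hilbert function give
polynomials which agree at infinitely many integers.
\end{proof}

\para{Proof of item (2) of Theorem~\ref{th-1}}
Twisting the closed immersion of~\ref{proof-1} by $\cO_Z(\mu)$, we get
a closed immersion of $\Quot(F)$ into $\Quot(f^*F\otimes\cO_Z(\mu))$.
By Lemma~\ref{numerical}, it maps the open and closed subscheme where
$h_Q=h$ into a piece with fixed Hilbert polynomial. We conclude
by~(G1). \qed

\section{A gerbe with an unbounded component}

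It remains to prove Theorem~\ref{th-3}. We work over an algebraically
closed field $k$. The gerbe is built so that the degree of a twisted
line bundle on a moving line goes up by one when the line travels
around a loop.

\para{The gerbe}
Let $C=\PP^1$ and let $\Gamma$ be the nodal curve obtained by gluing
$0$ and $\infty$ in $C$. Let $\tilde\Gamma\to\Gamma$ be the \'etale
$\ZZ$-torsor given by an infinite chain of projective lines. Choose a
lift $\iota:C\to\tilde\Gamma$ of the normalization. Let $\sigma$ be the
generator of the deck group such that $\iota(\infty)=\sigma\iota(0)$.

Put $X=\PP^1\times\Gamma$, and write $(d)$ for the twist by the
pullback of $\cO(d)$ from the first factor. Let $\cX$ be the stack over
$X$ whose objects over an $X$-scheme $T$ are the line bundles $\ell$ on
$T\times_\Gamma\tilde\Gamma$ equipped with an isomorphism
$\sigma^*\ell\simeq\ell(1)$. Where the torsor is trivial, such an
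object is the same as a line bundle on $T$. So $\cX\to X$ is a
$\GG_m$-gerbe. In particular $\cX$ has affine diagonal and $X$ is its
good moduli space.

Let $\cX'=\cX\times_\Gamma C$ and let $\nu:\cX'\to\cX$ be the finite
projection. The line bundle $\Lambda=\iota^*\ell$ on $\cX'$ identifies
$\cX'$ with $\PP^1\times C\times B\GG_m$. For $c\in C(k)$, let
$\Lambda_c$ be its restriction to the fibre of $\cX'$ over $c$. The
fibres over $0$ and $\infty$ both map isomorphically onto the fibre of
$\cX$ over the node. Under this identification, the isomorphism
$\sigma^*\ell\simeq\ell(1)$ gives
\begin{equation}\label{shift}
\Lambda_\infty\simeq\Lambda_0(1).
\end{equation}

\para{The quotients}
Put $F=\nu_*\Lambda^{\oplus2}$. For each $d\ge0$ choose a surjection
$\cO^{\oplus2}\to\cO(d)$ on $\PP^1$. Since $\nu_*$ is exact, we obtain
quotients
\[
F\longrightarrow Q_{d,c}=\nu_*\big(\Lambda_c(d)\big),\qquad c\in C(k).
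\]
Pushforward by $\nu$ commutes with base change and preserves flatness
over the base. So for fixed $d$ these quotients form a flat family over
$C$, that is, a morphism $C\to\Quot(F)$.

By~\eqref{shift}, the sheaves $Q_{d,\infty}$ and $Q_{d+1,0}$ are
isomorphic. The surjections $F\to Q_{d,\infty}$ form an open subset of
the finite-dimensional vector space $\Hom(F,Q_{d,\infty})$, because
$\cX$ is universally closed over $k$. This open subset is irreducible
and maps to $\Quot(F)$. Its image contains both points $Q_{d,\infty}$
and $Q_{d+1,0}$.

\para{Proof of Theorem~\ref{th-3}}
Suppose that $\Quot(F)$ is a disjoint union of algebraic spaces of
finite type. By the previous paragraph, all the points $Q_{d,c}$ lie in
one of them. Hence they all occur in a family over a scheme $T$ of
finite type.

Pull this family back along $\PP^1\times C\to\cX'\to\cX$, where the
first arrow is the section which trivializes $\Lambda$. We get a
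coherent sheaf on $\PP^1\times C\times T$. By generic flatness and
semicontinuity, the dimension of $H^0$ of its fibres over $T$ is
bounded. But for $c\ne0,\infty$, the pullback of $Q_{d,c}$ is the line
bundle $\cO(d)$ on $\PP^1\times\{c\}$, which has $d+1$ independent
sections. As $d$ is arbitrary, this is a contradiction. \qed

\end{document}
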